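# Fluctuating hydrodynamics of dilute electrolyte solutions at two loops: the shear viscosity beyond the Falkenhagen limiting law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the shear viscosity of a dilute electrolyte solution to two-loop order in nonlinear fluctuating hydrodynamics, at large Schmidt number. This order gives the term linear in the salt density $\bar n$ that follows the classical $\bar n^{1/2}$ law. For any number of ion species, with arbitrary valences and diffusivities, we express the complete frequency-dependent two-loop term through explicit, absolutely convergent integrals. It contains no $\bar n\ln\bar n$ contribution and no ion-size parameter. For a $z{:}z$ salt with equal diffusivities we evaluate it in closed form at zero frequency. The limiting law is multiplied by $1+0.0820\,z^2\ell_{\rm B}\kappa+0.9895\,r_{\rm S}\kappa$, where $\ell_{\rm B}$ is the Bjerrum length, $\kappa$ the Debye wavenumber, and $r_{\rm S}$ the Stokes radius. The hydrodynamic part is also obtained in closed form at finite frequency, and at zero frequency for unequal diffusivities. The Jones–Dole $B$-coefficient thus contains a calculable ion–ion contribution, which for aqueous KCl is about one fifth of the measured magnitude.

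## I. Introduction

Viscosity data for dilute salt solutions are usually analyzed with the Jones–Dole expression [1],

$$\eta/\eta_0=1+A_{\rm JD}\,\bar n^{1/2}+B_{\rm JD}\,\bar n+\cdots,\tag{1}$$

where $\eta_0$ is the solvent viscosity. Falkenhagen and coworkers [2] and Onsager and Fuoss [3] derived $A_{\rm JD}$ from the distortion of the ionic atmosphere. The coefficient $B_{\rm JD}$ is attributed to ion–solvent interactions and split into single-ion values [4]. This interpretation presupposes that the forces between ions contribute nothing at order $\bar n$.

Several theories go beyond the limiting law. Pitts extended the classical equations to ions of finite size [5]. Mode-coupling theories have been developed by Chandra and Bagchi [6] and, with hydrodynamic interactions, by Contreras-Aburto and Nägele [7]. These approaches rely on closure approximations.

Fluctuating hydrodynamics permits a systematic expansion. The density $n_a$ of species $a$ and the incompressible velocity $\mathbf v$ obey

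$$\partial_t n_a=-\mathbf v\cdot\nabla n_a+\nabla\cdot\Big[D_a^0(\nabla n_a+z_an_a\nabla U)+\sqrt{2D_a^0n_a}\,\mathbf N_a\Big],\tag{2}$$

$$\rho\,\partial_t\mathbf v=\eta_0\nabla^2\mathbf v-T\Big[\sum_a z_an_a\nabla U\Big]_\perp+\mathbf f_{\rm th}.\tag{3}$$

Here $-\nabla^2U=4\pi\ell_{\rm B}\sum_az_an_a$, $z_a$ is the valence, $D_a^0$ the bare diffusivity, $\rho$ the mass density, and $T$ the thermal energy. The $\mathbf N_a$ are unit white noises in the Itô sense, $\mathbf f_{\rm th}$ is the thermal force on the fluid, and $\perp$ denotes the transverse part.

Wada recovered the limiting law from the linearized equations [8]. Okamoto formulated their loop expansion and obtained the frequency-dependent viscosity of a 1:1 salt at one loop [9]. He also noted by power counting that a two-loop graph contributes to $B_{\rm JD}$, but did not evaluate it. Robin [10] and Maliavko, Kalikin, and Budkov [11] have since combined linearized dynamics with structure factors for ions of finite size. Their corrections start at order $\bar n^{3/2}$, and they fit $B_{\rm JD}$ to data. To our knowledge, the exact ion–ion term of order $\bar n$ has not been determined. Nor has it been settled whether a term $\bar n\ln\bar n$ precedes it, as some empirical formulas assume (see Ref. [10]).

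In this paper we obtain the whole two-loop term, for an arbitrary mixture and as a function of frequency. For a $z{:}z$ salt whose ions have the same diffusivity $D$, the static result is

$$\eta-\eta_0=\frac{T\kappa}{480\pi D}\Big[1+c_{\rm C}\,z^2\ell_{\rm B}\kappa+c_{\rm H}\,r_{\rm S}\kappa+\cdots\Big],\qquad r_{\rm S}\equiv\frac{T}{6\pi\eta_0D},\tag{4}$$

with

$$c_{\rm C}=\frac{12\,{\rm Cl}_2(\pi/3)+45\sqrt3}{2\pi}-2\ln2-\frac{103}{8}\approx0.0820,\qquad c_{\rm H}=\frac{141}{8}-24\ln2\approx0.9895.\tag{5}$$

Here ${\rm Cl}_2(\pi/3)=\sum_{j\ge1}j^{-2}\sin(j\pi/3)=1.0149416\ldots$ is a value of the Clausen function.

Section II decomposes the viscosity exactly into three terms. Section III evaluates them to two-loop order. Section IV discusses the $B$-coefficient, and Sec. V gives a summary. The integrals are treated in the appendices.

## II. Theoretical background

We regularize the Coulomb and hydrodynamic kernels isotropically at a wavenumber $\Lambda\gg\kappa$. We consider frequencies $\omega$ on the scale $D_a\kappa^2$ and take the Schmidt numbers $\eta_0/\rho D_a$ to infinity. In water they are of order $10^3$.

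### A. Elimination of the velocity field

In this limit the velocity follows the forces instantaneously. Equations (2) and (3) then describe the densities of Brownian particles with the diffusion matrix $D_i^0\delta_{ij}+T\,\mathsf O(\mathbf r_i-\mathbf r_j)$ [12,13]. Here $i,j$ label ions, and $\mathsf O$ is the Oseen tensor, whose Fourier transform is $(1-\hat{\mathbf k}\hat{\mathbf k})/\eta_0k^2$.

The terms $i=j$ combine into the renormalized diffusivity $D_a=D_a^0+T\Lambda/3\pi^2\eta_0$ of Refs. [9,14], which is the measured value at infinite dilution. If $T\mathcal U$ is the Coulomb energy, the generator of the motion is $\mathcal L=\mathcal L_0+\mathcal L_{\rm H}$, with

$$\mathcal L_0=\sum_iD_i\,e^{\mathcal U}\nabla_i\cdot e^{-\mathcal U}\nabla_i,\qquad \mathcal L_{\rm H}=T\sum_{i\ne j}e^{\mathcal U}\nabla_i\cdot e^{-\mathcal U}\,\mathsf O(\mathbf r_i-\mathbf r_j)\nabla_j.\tag{6}$$

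Both operators are symmetric in the bilinear form $(g,h)=\langle gh\rangle/V$. The brackets denote the equilibrium average and $V\to\infty$ is the volume.

We impose the mean flow $\dot\epsilon\,e^{i\omega t}\,\mathsf E\mathbf r$, with $\mathsf E$ symmetric and traceless, and define

$$\mathcal A=\sum_i(\mathsf E\mathbf r_i)\cdot\nabla_i,\qquad W=\mathcal A\,\mathcal U.$$

To first order in $\dot\epsilon$, the relative change of the distribution of ion positions is $\dot\epsilon\,e^{i\omega t}(i\omega-\mathcal L)^{-1}W$. The electrostatic stress contracted with $\mathsf E$ is $TW/V$. Its mean equals $2\Delta\eta\,\dot\epsilon\,e^{i\omega t}\,{\rm tr}\,\mathsf E^2$, where $\Delta\eta=\eta-\eta_0$. Choosing ${\rm tr}\,\mathsf E^2=15/2$, we obtain the Green–Kubo formula

$$\Delta\eta(\omega)=\frac{T}{15}\,Q,\qquad Q=\big(W,(i\omega-\mathcal L)^{-1}W\big).\tag{7}$$

The fluctuating velocity has no $\mathbf k=0$ component, so the imposed strain rate is the actual mean strain rate. Graphs that are reducible with respect to a velocity line therefore do not occur, and $\Delta\eta$ is the one-particle-irreducible coefficient of Ref. [9].

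### B. Transformed density variables

Let $\bar n_a$ be the mean densities and $I_p=\sum_a\bar n_az_a^p$, so that $\kappa^2=4\pi\ell_{\rm B}I_2$. We measure lengths in units of $\kappa^{-1}$ and restore $\kappa$ in the final formulas. We define

$$x_a=\frac{n_a-\bar n_a}{\sqrt{\bar n_a}},\qquad \tilde z_a=\frac{z_a}{\sqrt{I_2}},\qquad e_a=\sqrt{\bar n_a}\,\tilde z_a,\qquad \chi_a=\tilde z_ae_a.$$

In species space, $e$ is a unit vector and $e\cdot x$ is the normalized charge density. Moreover,

$$\chi\cdot\chi=4\pi\ell_{\rm B}\kappa\,I_4/I_2,\qquad(\chi\cdot e)^2=4\pi\ell_{\rm B}\kappa\,(I_3/I_2)^2.\tag{8}$$

Each additional loop costs a factor $\tilde z^2\sim\ell_{\rm B}\kappa$ or $r_{\rm S}\kappa$. Both are proportional to $\bar n^{1/2}$.

We use the abbreviations

$$K=k^2,\qquad A=k^2+1,\qquad Y=\hat{\mathbf k}\cdot\mathsf E\hat{\mathbf k},\qquad \int_{\mathbf k}=\int\frac{d^3k}{(2\pi)^3}.$$

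In double integrals $\iint=\int_{\mathbf k_1}\int_{\mathbf k_2}$ we set $\mathbf k_3=-\mathbf k_1-\mathbf k_2$ and $\mu=\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2$. A subscript 1, 2, or 3 indicates the wavevector argument. Averaging over rotations replaces $Y^2$ by 1 and $Y_1Y_2$ by $P_2(\mu)=(3\mu^2-1)/2$.

The linearized equations give the time correlation matrix $e^{-\Gamma t}S$, where

$$S=1-\frac{ee^{\rm t}}{A},\qquad\Gamma=\mathsf D\,(K+ee^{\rm t}),\qquad\mathsf D={\rm diag}(D_a).\tag{9}$$

We also need two standard equilibrium results of the plasma-parameter expansion [15]. First, the leading correction to the direct correlation function is half the square of the screened potential, $\frac12(z_az_b\ell_{\rm B}e^{-r}/r)^2$. By the Ornstein–Zernike equation, it changes the structure factor by

$$\delta S=\tfrac12\,\Pi\,S\chi\chi^{\rm t}S,\qquad\Pi(k_2)=\int_{\mathbf k_1}\frac1{A_1A_3}=\frac{\arctan(k_2/2)}{4\pi k_2}.\tag{10}$$

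Second, the cubic term $-\sum_dx_d^3/6\sqrt{\bar n_d}$ of the ideal free energy gives the leading three-point cumulant. With the momentum delta function omitted, it is

$$\langle x_a(\mathbf k_1)x_b(\mathbf k_2)x_c(\mathbf k_3)\rangle=\sum_d\bar n_d^{-1/2}S_{1,ad}S_{2,bd}S_{3,cd}.\tag{11}$$

### C. Exact decomposition of the viscosity

From $\mathcal U=\frac12\int_{\mathbf k}|e\cdot x|^2/K$ we have $W=\int_{\mathbf k}Y|e\cdot x|^2/K$. We introduce the quadratic functional

$$f=\frac12\int_{\mathbf k}x(-\mathbf k)^{\rm t}\,\phi(\mathbf k)\,x(\mathbf k),\qquad\phi=YF(k),$$

where the symmetric matrix $F$ solves

$$i\omega F+\Gamma^{\rm t}F+F\Gamma=2ee^{\rm t}/K.\tag{12}$$

An explicit solution is given in Appendix A. We also write $M=\phi S$.

Let $\Phi=\phi x$ and $\psi=e\cdot x/K$. For an ion $i$ of species $a$,

$$\nabla_if=\nabla\Phi_a(\mathbf r_i)/\sqrt{\bar n_a},\qquad\nabla_i\mathcal U=\tilde z_a\nabla\psi(\mathbf r_i).$$

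Self-interaction terms vanish by parity or because $Y$ has zero angular mean. Summing over the ions gives, without approximation,

$$\mathcal L_0f=\sum_aD_a\int d^3r\,\big[x_a\nabla^2\Phi_a-(e_a+\tilde z_ax_a)\nabla\psi\cdot\nabla\Phi_a\big].$$

By Eq. (12), the part quadratic in $x$ equals $i\omega f-W$. The residual $R=W-(i\omega-\mathcal L)f$ is therefore

$$R=R_{\rm C}+\mathcal L_{\rm H}f,\qquad R_{\rm C}=-\sum_cD_c\tilde z_c\int d^3r\;x_c\nabla\psi\cdot\nabla\Phi_c.\tag{13}$$

Inserting $W=(i\omega-\mathcal L)f+R$ twice in Eq. (7) and using the symmetry of $\mathcal L$, we find

$$Q=(W,f)+(f,R)+\big(R,(i\omega-\mathcal L)^{-1}R\big).\tag{14}$$

This identity underlies the usual variational formulas for transport coefficients [16]. Its first two terms are equilibrium averages. The last is already quadratic in the small residual, so the linearized dynamics suffices to evaluate it at two-loop order.

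## III. Calculation and Results

### A. One-loop term

Integration by parts gives $\langle Wf\rangle=\langle\mathcal Af\rangle$. Hence

$$(W,f)=\frac12\int_{\mathbf k}{\rm tr}\big[\phi\,(\mathsf E\mathbf k\cdot\nabla_{\mathbf k})(S+\delta S+\cdots)\big].\tag{15}$$

The leading term is

$$Q_0=\int_{\mathbf k}\frac{K}{A^2}\,e^{\rm t}Fe.\tag{16}$$

Sections III C and III D confirm that it reproduces the known one-loop results.

### B. Two-loop terms for an arbitrary mixture

#### 1. Contribution from static correlations

The leading part of $(f,R_{\rm C})$ is a product of one pair correlation and one cumulant (11). If the pair joins two fields of $f$, or two fields of $R_{\rm C}$, the result vanishes because $Y$ has zero angular mean. Otherwise the pair joins $f$ to $\psi$, $\Phi_c$, or $x_c$. These three choices give

$$(f,R_{\rm C})=\sum_{c,d}\frac{D_c\tilde z_c}{\sqrt{\bar n_d}}\iint\frac{\mathbf k_1\cdot\mathbf k_2}{A_1}\Big[(e^{\rm t}M_1)_dM_{2,cd}S_{3,cd}+e_d(M_2^2)_{cd}S_{3,cd}+e_dM_{2,cd}(S_3M_3)_{cd}\Big].$$

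In the first two terms, the part $\delta_{cd}$ of $S_3$ gives an integrand odd in $\mathbf k_1$ and drops out. In the rest of the second term, the symmetry $\mathbf k_1\leftrightarrow\mathbf k_3$ gives

$$\int_{\mathbf k_1}\frac{\mathbf k_1\cdot\mathbf k_2}{A_1A_3}=-\frac12K_2\Pi(k_2).$$

Both steps are valid at finite cutoff. Adding the $\delta S$ term of Eq. (15), we obtain

$$\begin{aligned}Q_{\rm s}={}&\frac14\int_{\mathbf k}{\rm tr}\Big[F\,k\frac{d}{dk}\big(\Pi\,S\chi\chi^{\rm t}S\big)\Big]+\frac12\int_{\mathbf k}K\,\Pi\,\chi^{\rm t}\mathsf DM^2\chi\\&+\sum_{c,d}D_c\tilde z_c\tilde z_d\iint\frac{\mathbf k_1\cdot\mathbf k_2}{A_1}\,M_{2,cd}\Big[(S_3M_3)_{cd}-\frac{e_c(e^{\rm t}M_1)_d}{A_3}\Big].\end{aligned}\tag{17}$$

#### 2. Contribution from three-mode relaxation

In the last term of Eq. (14) we may replace $R$ by $R_{\rm C}$. The square of $\mathcal L_{\rm H}f$ is of relative order $(r_{\rm S}\kappa)^2$. At leading order $\mathcal L_{\rm H}f$ is even in $x$ while $R_{\rm C}$ is odd, so their cross term starts at relative order $\ell_{\rm B}r_{\rm S}\kappa^2$.

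Equation (13) can be written as

$$R_{\rm C}=\frac16\sum_{a,b,c}\iint\mathcal R_{abc}\,x_a(\mathbf k_1)x_b(\mathbf k_2)x_c(\mathbf k_3),\qquad\mathcal R_{abc}=\sum_{\rm perm}\frac{\mathbf k_1\cdot\mathbf k_2}{K_1}\,e_aD_c\tilde z_c\,\phi_{2,cb}.$$

The last sum runs over the six permutations of $(a,\mathbf k_1)$, $(b,\mathbf k_2)$, and $(c,\mathbf k_3)$. Contractions within $R_{\rm C}$ vanish as before. Wick's theorem with Eq. (9), followed by the time integration, gives

$$Q_{\rm d}=\frac16\iint\mathcal R^{\rm t}\,(i\omega+\Gamma_1+\Gamma_2+\Gamma_3)^{-1}\,(S_1\otimes S_2\otimes S_3)\,\mathcal R,\tag{18}$$

where $\Gamma_l$ acts on the $l$th species index.

#### 3. Hydrodynamic contribution

The remaining term is

$$Q_{\rm h}=(f,\mathcal L_{\rm H}f)=-\frac TV\sum_{i\ne j}\langle\nabla_if\cdot\mathsf O(\mathbf r_i-\mathbf r_j)\nabla_jf\rangle.$$

The density $\sum_i\delta(\mathbf r-\mathbf r_i)\nabla_if$ equals $\sum_ax_a\nabla\Phi_a$ plus a gradient, which $\mathsf O$ annihilates. By Wick's theorem, the sum over all $i,j$, divided by $V$, is

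$$\frac1{\eta_0}\iint\frac{|\mathbf k_1\times\mathbf k_2|^2}{K_3^2}\,{\rm tr}\big[\phi_1S_1\phi_1S_2-M_1M_2\big].$$

Removing the terms $i=j$ replaces $S_2$ by $S_2-1=-ee^{\rm t}/A_2$ in the first trace. Thus

$$Q_{\rm h}=\frac{T}{\eta_0}\iint\frac{|\mathbf k_1\times\mathbf k_2|^2}{K_3^2}\Big[\frac{e^{\rm t}F_1S_1F_1e}{A_2}+{\rm tr}(M_1M_2)\Big].\tag{19}$$

#### 4. Total viscosity and independence of the cutoff

To two-loop order the excess viscosity is

$$\Delta\eta(\omega)=\frac{T}{15}\big(Q_0+Q_{\rm s}+Q_{\rm d}+Q_{\rm h}\big).\tag{20}$$

After the rotational average, each double integral is an integral over $k_1$, $k_2$, and $\mu$.

Appendix A shows that the integrals (17)–(19) converge absolutely without a cutoff. This holds for all valences, all positive diffusivities, and all real $\omega$, including $\omega=0$. The cutoff therefore survives only in the measured $D_a$.

At fixed composition and fixed $\omega/\kappa^2$, the ratios of $Q_{\rm s}$, $Q_{\rm d}$, and $Q_{\rm h}$ to $Q_0$ are then strictly proportional to $\kappa$. *The two-loop viscosity is proportional to $\bar n$, with no logarithm, and is determined by the same solvent and ion properties as the limiting law.*

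### C. Equal diffusivities

Let $D_a=D$ for all species, and define $\Omega=\omega/D\kappa^2$ and $\xi=(1+i\Omega/2)^{1/2}$. Equations (12) and (16) give

$$F=\frac{ee^{\rm t}}{DK(K+\xi^2)},\qquad Q_0=\frac1{8\pi D(1+\xi)^2}.$$

At $\xi=1$ this is the Falkenhagen law. At large $\Omega$, ${\rm Re}\,Q_0(\omega)/Q_0(0)\simeq16\,\Omega^{-3/2}$, in agreement with Ref. [9].

#### 1. Symmetric valences

Suppose that $I_3=0$, as for any mixture of $z{:}z$ salts. Every term of Eq. (17) is proportional to $(\chi\cdot e)^2$, so $Q_{\rm s}=0$.

In Eq. (18) two charge modes couple to the neutral mode along $\chi$. Their total relaxation rate is $D(A_1+A_2+K_3)$. When the neutral mode is in the third position, the vertex is

$$\mathcal R=|\chi|\,\frac{\mathbf k_1\cdot\mathbf k_2}{K_1K_2}\Big[\frac{Y_1}{K_1+\xi^2}+\frac{Y_2}{K_2+\xi^2}\Big].$$

The other two positions contribute equally. With Eq. (8), we find

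$$\Delta\eta(\omega)=\frac{T\kappa}{480\pi D}\Big[\frac{4}{(1+\xi)^2}+\frac{I_4}{I_2}\,\ell_{\rm B}\kappa\,C(\xi)+r_{\rm S}\kappa\,H(\xi)\Big],\tag{21}$$

where

$$C(\xi)=64\pi^2\iint\frac{\mu^2}{A_1A_2(K_1+\xi^2)(K_1+K_2+\mathbf k_1\cdot\mathbf k_2+\xi^2)}\Big[\frac1{K_1+\xi^2}+\frac{P_2(\mu)}{K_2+\xi^2}\Big].\tag{22}$$

Appendix B shows that $C(1)=c_{\rm C}$.

To express the hydrodynamic term we define

$$\mathcal H_1[g]=192\pi^2\iint\frac{|\mathbf k_1\times\mathbf k_2|^2}{K_3^2}\,\frac{g(K_1)}{K_1A_2},\qquad\mathcal H_2[g]=192\pi^2\iint\frac{|\mathbf k_1\times\mathbf k_2|^2}{K_3^2}\,P_2(\mu)\,g(K_1)g(K_2).\tag{23}$$

Equation (19) gives $H=\mathcal H_1[A^{-1}(K+\xi^2)^{-2}]+\mathcal H_2[A^{-1}(K+\xi^2)^{-1}]$. By Appendix C,

$$H(\xi)=\frac{6\big[u(1)-u(\xi^2)+(\xi^2-1)u'(\xi^2)\big]+12\big[\Psi(1,1)-2\Psi(1,\xi)+\Psi(\xi,\xi)\big]}{(\xi^2-1)^2},\tag{24}$$

where

$$u(t)=t^{-1/2}-(1+t^{-1})\ln(1+t^{1/2}),\tag{25}$$

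$$\Psi(\alpha,\beta)=\frac38\Big[\frac{\alpha^4}{\beta^2}\ln\frac{\alpha+\beta}{\alpha}+\frac{\beta^4}{\alpha^2}\ln\frac{\alpha+\beta}{\beta}-\frac{\alpha^3}{\beta}-\frac{\beta^3}{\alpha}\Big]+\frac{\alpha^2+\beta^2}{8}\ln(\alpha+\beta)-\frac{\alpha\beta}{4}.\tag{26}$$

At zero frequency the two parts are

$$\mathcal H_1[A^{-3}]=3u''(1)=\tfrac{39}{8}-6\ln2,\qquad\mathcal H_2[A^{-2}]=3\,\partial_\alpha\partial_\beta\Psi(1,1)=\tfrac{51}{4}-18\ln2.\tag{27}$$

Their sum is $c_{\rm H}$, which completes the derivation of Eqs. (4) and (5).

The conductivity provides a check on the prefactors. At $\xi=1$, the first term of $C$ and the term $\mathcal H_1$ are averages over $\mathbf k_1$ with the one-loop weight $32\pi/A_1^3$. The averaged quantities are fractional reductions of the mobility of a charge mode. As $k_1\to0$ they tend to $z^2\ell_{\rm B}\kappa/12$ and $r_{\rm S}\kappa$. The second is Onsager's electrophoretic correction. The first is the Debye–Falkenhagen correction [9,17],

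$$\frac{z^2\ell_{\rm B}\kappa}{6}\,\frac{\sqrt2}{\sqrt2+\sqrt{1+i\Omega}},$$

evaluated at $i\Omega=1$, the decay rate of the other charge mode in the loop.

#### 2. Arbitrary valences

If $I_3\ne0$, we split $\chi$ into its components perpendicular and parallel to $e$. The hydrodynamic term is unchanged. At $\omega=0$ the Coulomb term in the bracket of Eq. (21) becomes

$$\ell_{\rm B}\kappa\Big[c_{\rm C}\frac{I_4}{I_2}+(c_3-c_{\rm C})\Big(\frac{I_3}{I_2}\Big)^2\Big].\tag{28}$$

The pure number $c_3$ collects $Q_{\rm s}$ and the part of $Q_{\rm d}$ with three charge modes. The latter is nonnegative.

To bound $Q_{\rm s}$, we use the zero-frequency identity $(W,f)+(f,R_{\rm C})=2(W,f)-D\sum_i\langle|\nabla_if|^2\rangle/V$. Inserting Eqs. (10), (11), and (15) gives

$$\frac{DQ_{\rm s}}{(\chi\cdot e)^2}=\frac12\int_{\mathbf k}\Big[\frac{1}{kA}\frac{d}{dk}\frac{K^2\Pi}{A^2}-\frac{K\Pi}{A^4}\Big]+\int d^3r\,|\nabla p|^2\frac{e^{-r}}{4\pi r},$$

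where $p$ is the inverse Fourier transform of $Y/A^2$. The second term is positive. Two integrations by parts reduce the first to

$$\frac1{16\pi^3}\int_0^\infty\frac{K^2\,dk}{A^3(K+4)}=\frac{7}{6912\pi^2}.$$

Multiplication by $128\pi^2$ yields $c_3>7/54>c_{\rm C}$. For equal diffusivities, the static two-loop viscosity is therefore positive for every choice of valences.

### D. Unequal diffusivities

For a single $z{:}z$ salt we write $D_\pm=D(1\pm\gamma)$ and $\lambda=\gamma^2/(1-\gamma^2)$, and define $r_{\rm S}$ with the mean diffusivity $D$. In the basis of the charge and neutral modes, Eq. (12) at $\omega=0$ has the solution

$$DF=\frac1{KA}\begin{pmatrix}1&0\\0&0\end{pmatrix}+\frac{\gamma\,\zeta}{1-\gamma^2}\begin{pmatrix}\gamma&-1\\-1&\gamma\end{pmatrix},\qquad\zeta=\frac1{K+1/2}-\frac1A.\tag{29}$$

Equation (16) gives $32\pi DQ_0=1+(8\sqrt2-11)\lambda$, the Falkenhagen–Vernon result [2,9].

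Using $K\zeta/A=A^{-2}-\zeta$, we find for the two terms of Eq. (19)

$$D^2K\,e^{\rm t}FSFe=\frac1{A^3}+\lambda(2+\lambda)\frac{K\zeta}{A^2}+\lambda K\zeta^2,\qquad D^2\,{\rm tr}(M_1M_2)=Y_1Y_2\Big[\frac{(1+\lambda)^2}{A_1^2A_2^2}-2\lambda\zeta_1\zeta_2\Big].$$

Equations (27) and (C4) then give the static hydrodynamic term for every $|\gamma|<1$:

$$\Delta\eta_{\rm H}=\frac{\eta_0(r_{\rm S}\kappa)^2}{80}\big[c_{\rm H}+h_1\lambda+h_2\lambda(2+\lambda)\big].\tag{30}$$

With $L=\ln(1+1/\sqrt2)$, the constants are

$$h_1=21-\tfrac{45}{2}\sqrt2+\tfrac{39}{4}\ln2+\tfrac{15}{2}L\approx-0.0506,\qquad h_2=\tfrac{285}{8}-12\sqrt2-54\ln2+36L\approx0.4773.$$

The bracket in Eq. (30) is approximately $0.9895+0.9040\lambda+0.4773\lambda^2$, so it increases with the asymmetry.

The Coulomb term follows by inserting Eq. (29) in Eqs. (17) and (18). It is even in $\gamma$ by charge conjugation, so its value in Eq. (4) has a relative error $O(\gamma^2)$.

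## IV. Discussion

For a $z{:}z$ salt with equal diffusivities, Eq. (4) and $\kappa^2=8\pi\ell_{\rm B}z^2\bar n$ give the ion–ion part of the Jones–Dole coefficient,

$$B_{\rm ii}=\frac{\pi}{10}\,z^2\ell_{\rm B}r_{\rm S}\big(c_{\rm C}\,z^2\ell_{\rm B}+c_{\rm H}\,r_{\rm S}\big).\tag{31}$$

Aqueous KCl at 25 °C has $|\gamma|\approx0.02$, $\ell_{\rm B}=7.15$ Å, and $r_{\rm S}=1.23$ Å. Equation (31) gives $B_{\rm ii}\approx0.0030$ L/mol, about two thirds of which is hydrodynamic. The measured coefficient is about $-0.014$ L/mol [4].

A real ion also disturbs the flow through its size and its solvation shell. This single-ion effect lies outside Eqs. (2) and (3), and adds to $B_{\rm ii}$ at order $\bar n$. The ion–solvent part for KCl is then about $-0.017$ L/mol. In the theories of Refs. [10,11], $B_{\rm ii}$ is absorbed in the fitted linear coefficient.

In general $B_{\rm ii}$ is not a sum of single-ion terms. Let $B_{\rm H}(r_+,r_-)$ be the coefficient obtained from Eq. (30) for ions with Stokes radii $r_\pm=\bar r(1\mp\gamma)$. Since $r_{\rm S}=\bar r(1-\gamma^2)$,

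$$B_{\rm H}(r_+,r_+)+B_{\rm H}(r_-,r_-)-2B_{\rm H}(r_+,r_-)=\frac{\pi}{5}z^2\ell_{\rm B}\bar r^2\,(3c_{\rm H}-h_1-2h_2)\,\gamma^2+O(\gamma^4).$$

Additivity would require this to vanish, but $3c_{\rm H}-h_1-2h_2\approx2.06$. The Coulomb term scales as $\ell_{\rm B}^2\bar r$ and cannot cancel it identically. For $z=1$, $\bar r=1.8$ Å, and $\gamma=0.3$ in water, the hydrodynamic deviation is below 0.002 L/mol. It is thus compatible with the approximate additivity found in experiments [4].

Short-range forces and ion pairing change the structure and the mobilities by relative amounts of order $\bar n$. By power counting they enter the viscosity at order $\bar n^{3/2}$, up to logarithms, together with the three-loop terms. This agrees with the finite-size corrections of Refs. [9–11]. When pairing is strong, these higher terms can be large and narrow the range in which Eq. (4) is accurate.

## V. Summary

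We have extended the frequency-dependent shear viscosity of fluctuating hydrodynamics from one loop to two loops, for arbitrary electrolyte mixtures. The identity (14) reduces the calculation to equilibrium correlations and one three-mode relaxation integral. The result, Eqs. (17)–(20), is independent of the cutoff and linear in the salt density. For symmetric valences and equal diffusivities it gives the second-order limiting law (4) and its frequency dependence (21). The static hydrodynamic term of a $z{:}z$ salt is given for all diffusivity ratios by Eq. (30).

We close with the limits of the calculation. Like the one-loop theory, it determines coefficients of a perturbation expansion, and the size of the remainder rests on power counting rather than on a rigorous bound. Corrections due to a finite Schmidt number are omitted. For unequal diffusivities, asymmetric valences, or nonzero frequency, the Coulomb term is an explicit convergent integral that we have not reduced to closed form.

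## Appendix A: Convergence of the two-loop integrals

Let $\Gamma v_l=\varepsilon_lv_l$, with $v_l^{\rm t}\mathsf D^{-1}v_{l'}=\delta_{ll'}$, and set $w_l=\mathsf D^{-1}v_l$. All eigenvalues satisfy $\varepsilon_l\ge D_{\min}K$. The solution of Eq. (12) is

$$F=\frac2K\sum_{l,l'}\frac{(e\cdot v_l)(e\cdot v_{l'})}{i\omega+\varepsilon_l+\varepsilon_{l'}}\,w_lw_{l'}^{\rm t}.\tag{A1}$$

At large $k$ this gives $F=O(K^{-2})$.

As $k\to0$, one eigenvalue tends to $e^{\rm t}\mathsf De$ and the others are $O(K)$. The eigenvalue equation reads $Kv_l+e\,(e\cdot v_l)=\varepsilon_lw_l$. It shows that $e\cdot v_l=O(K)$ for the slow modes, and that $w_l$ is parallel to $e$ up to $O(K)$ for the fast mode. Hence $F=O(K^{-1})\,ee^{\rm t}+O(1)$.

Since $Se=(K/A)e$, we have for all $k$, uniformly in real $\omega$,

$$\|M\|\lesssim A^{-2},\qquad K\,\|FSF^\dagger\|\lesssim A^{-3},$$

where $\lesssim$ means bounded up to a constant factor. We apply these bounds to each term.

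(i) The single integrals in Eq. (17) have integrands $O(k^{-2})$ at small $k$ and $O(k^{-5})$ at large $k$. The integrand of the double integral is bounded by a multiple of

$$\frac{k_1}{A_1}\,\frac{k_2}{A_2^2}\,\frac1{A_3^2}+\frac{k_1}{A_1^3}\,\frac{k_2}{A_2^2}\,\frac1{A_3}.$$

The two terms are integrable by Young's convolution inequality, with exponents $(4,4/3,1)$ and $(1,2,2)$.

(ii) The matrix $\Gamma^{\rm t}$ is self-adjoint in the metric $S$, because $\Gamma S=K\mathsf D$. In that metric the resolvent in Eq. (18) has norm at most $1/[D_{\min}(K_1+K_2+K_3)]$. The integrand is therefore bounded by a multiple of $[A_1A_2^3(K_1+K_2+K_3)]^{-1}$ plus permutations, which is integrable.

(iii) In Eq. (19), $|\mathbf k_1\times\mathbf k_2|^2\le K_1K_3$. The integrand is bounded by a multiple of $(K_3A_1^3A_2)^{-1}+(K_3A_1A_2^2)^{-1}$, which is also integrable.

The cutoff can thus be removed by dominated convergence.

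## Appendix B: Calculation of $C(1)$

Set $k=k_1$, $s=K_2$, and $m=(1+3K/4)^{1/2}$. At $\xi=1$, the three-mode denominator in Eq. (22) is

$$\Delta=s+A+\mathbf k_1\cdot\mathbf k_2=(\mathbf k_2+\mathbf k_1/2)^2+m^2.$$

Then $C(1)=(8/\pi)(N_1+N_2)$, where

$$N_1=\int_0^\infty\frac{j_1\,dk}{A^3},\quad j_1=4\pi K\int_{\mathbf k_2}\frac{\mu^2}{(s+1)\Delta},\qquad N_2=\int_0^\infty\frac{j_2\,dk}{A^2},\quad j_2=4\pi K\int_{\mathbf k_2}\frac{\mu^2P_2(\mu)}{(s+1)^2\Delta}.$$

We introduce angles $\vartheta\in(0,\pi/2)$ and $\theta\in(0,\pi/6)$ by $\tan\vartheta=k$ and $\sin\vartheta=2\sin\theta$. They satisfy

$$d\vartheta=\frac{dk}{A},\qquad d\theta=\frac{dk}{2mA},\qquad y\equiv\frac KA=4\sin^2\theta,\qquad m^2=A\Big(1-\frac y4\Big).$$

**Inner integrals.** Let $Z=(s+A)^2/Ks$. Polynomial division and angular averaging allow the replacements

$$\frac{\mu^2}{\Delta}\to\frac Z\Delta-\frac{s+A}{Ks},\qquad\frac{\mu^4}{\Delta}\to\frac{Z^2}{\Delta}-\Big(Z+\frac13\Big)\frac{s+A}{Ks}.$$

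We then use partial fractions in $s$. Since $j_1$ and $j_2$ converge, the separate terms may be evaluated in dimensional regularization. Pure powers of $s$ integrate to zero, $4\pi\int_{\mathbf k_2}(s+1)^{-1}=-1$, and $4\pi\int_{\mathbf k_2}(s+1)^{-2}=1/2$.

For the other terms define $J[g]=4\pi\int_{\mathbf k_2}g(s)/\Delta$. The Fourier transform of a product of two Yukawa functions gives

$$J\Big[\frac1{s+\alpha^2}\Big]=\frac2k\arctan\frac{k}{2(\alpha+m)}.$$

The arctangent equals $\theta$ at $\alpha=0$ and $(\vartheta-\theta)/2$ at $\alpha=1$, as one checks by differentiating in $k$. Expanding in $\alpha$ about these points, and using $J[1]=-m$, we have all the integrals needed:

$$J\Big[\frac1s\Big]=\frac{2\theta}{k},\quad J\Big[\frac1{s^2}\Big]=-\frac m{A^2},\quad J\Big[\frac1{s+1}\Big]=\frac{\vartheta-\theta}{k},\quad J\Big[\frac1{(s+1)^2}\Big]=\frac{K+2-2m}{2KA}.$$

Collecting terms gives

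$$j_1=\frac{2A^2\theta}{k}-k^3(\vartheta-\theta)-m-K,\tag{B1}$$

$$\begin{aligned}j_2={}&A^2\Big(\frac3K-3K-\frac12\Big)\frac{2\theta}{k}+k(K+2)\Big(3K+\frac12\Big)(\vartheta-\theta)\\&+\frac{K(3K+1)(K+2-2m)}{4A}-\frac{3m(1+A^2)}{2K}+\frac94K(K+2).\end{aligned}\tag{B2}$$

**Outer integrals.** Write $G={\rm Cl}_2(\pi/3)$. Over the full ranges of the angles,

$$\int y\,d\theta=\frac\pi3-\frac{\sqrt3}2,\qquad\int y^2d\theta=\pi-\frac{7\sqrt3}4,\qquad\int y^2d\vartheta=\frac{3\pi}{16},$$

$$\int\theta\,d\ln y=G,\qquad\int\ln A\,d\vartheta=\pi\ln2,\qquad\int\ln A\,d\theta=\frac G3.$$

The last integral follows from $A=\cos\theta/\cos3\theta$ and ${\rm Cl}_2(2\pi/3)=2G/3$.

In Eq. (B1) we integrate the second term by parts, using $k^3dk/A^3=d(y^2)/4$. This gives

$$N_1=G-\frac\pi{12}+\frac14\int y^2(d\vartheta-d\theta)-2\int(1-y)\Big(1-\frac y4\Big)d\theta-\frac\pi{16}=G+\frac{\sqrt3}{16}-\frac{67\pi}{192}.\tag{B3}$$

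Equation (B2) can be rearranged as

$$\begin{aligned}\frac{j_2\,dk}{A^2}={}&\frac{\vartheta-3\theta}{4}\,d\ln A-\frac\theta2\,d\ln y-\theta\,d\Big(\frac3K+3A\Big)+(\vartheta-\theta)\,d\Big(\frac{3A}2+\frac5{4A}\Big)\\&+\Big(3-\frac1{2A}-\frac3{A^2}+\frac1{2A^3}\Big)dk-\Big(\frac{9A}2-6-\frac y2+\frac{y^2}2+\frac6y\Big)d\theta.\end{aligned}$$

The first two terms integrate to $(G-\pi\ln2)/4-G/2$. We integrate the next two by parts on $k_-<k<k_+$. At the endpoints, $\theta\simeq k/2$ for small $k$, and $\vartheta-3\theta\simeq-1/k+\sqrt3/(2K)$ for large $k$. Up to terms that vanish as $k_-\to0$ and $k_+\to\infty$, the last four terms contribute as follows.

| Origin | Value |
|---|---|
| Boundary terms | $-\frac32k_++\frac{3\sqrt3}4+\frac3{2k_-}$ |
| $-\int\big(\frac{3A}2+\frac5{4A}\big)d\vartheta$ | $-\frac32k_+-\frac{5\pi}{16}$ |
| The term in $dk$ | $3k_+-\frac{29\pi}{32}$ |
| All terms in $d\theta$: $\int\big(\frac{17}4-\frac{3y}4-\frac{y^2}2-\frac3y\big)d\theta$ | $-\frac3{2k_-}+2\sqrt3-\frac\pi{24}$ |

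The divergences cancel, leaving

$$N_2=-\frac G4-\frac\pi4\ln2+\frac{11\sqrt3}4-\frac{121\pi}{96}.\tag{B4}$$

Equations (B3) and (B4) give $C(1)=c_{\rm C}$.

As an independent check, expand $1/\Delta$ in powers of $\mathbf k_1\cdot\mathbf k_2$. After angular averaging, the nonzero terms are positive and each is less than a quarter of the preceding one. The leading terms of $N_1$ and $N_2$ are $2/9-\pi/16$ and $4/15-\pi/12$. Hence $0.078<C(1)<0.105$, consistent with Eq. (5).

## Appendix C: Calculation of $\mathcal H_1$ and $\mathcal H_2$

Let $g=\sum_\alpha c_\alpha/(K+\alpha^2)$, with $\sum_\alpha c_\alpha=0$ and ${\rm Re}\,\alpha>0$. Multiple poles are obtained as limits. We use the real-space form $\eta_0\mathsf O=(1+\hat{\mathbf r}\hat{\mathbf r})/8\pi r$.

The inner integral of $\mathcal H_1$ is the Fourier transform of $\hat{\mathbf k}\cdot\eta_0\mathsf O\hat{\mathbf k}\;e^{-r}/4\pi r$. It equals

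$$\frac1{8\pi}\int_0^1\frac{1+t^2}{1+Kt^2}\,dt=\frac1{8\pi K}\Big[1+(K-1)\frac{\arctan k}{k}\Big].$$

With

$$\int_0^\infty\frac{\arctan k}{k(K+\alpha^2)}\,dk=\frac{\pi}{2\alpha^2}\ln(1+\alpha),$$

we obtain

$$\mathcal H_1[g]=6\sum_\alpha c_\alpha\,u(\alpha^2).\tag{C1}$$

For $\mathcal H_2$ we first evaluate the associated bilinear form on $g_\alpha=2\alpha/(K+\alpha^2)^2$, whose inverse transform is $e^{-\alpha r}/4\pi$. The inverse transform of $Yg_\alpha$ is $-Y(\hat{\mathbf r})p_\alpha(r)$, where

$$p_\alpha'+\frac{3p_\alpha}r=q_\alpha\equiv\frac{\alpha e^{-\alpha r}}{4\pi},\qquad p_\alpha=r\int_0^1t^3q_\alpha(tr)\,dt.$$

By Parseval's theorem, the bilinear form is

$$192\pi^2\int_0^\infty\Big(rp_\alpha'p_\beta'+\frac{3p_\alpha p_\beta}r\Big)dr=192\pi^2\int_0^\infty\big(rq_\alpha q_\beta-q_\alpha p_\beta-q_\beta p_\alpha\big)dr.$$

Here we used $q_\alpha p_\beta+q_\beta p_\alpha=(p_\alpha p_\beta)'+6p_\alpha p_\beta/r$. The integration over $r$ gives

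$$12\alpha\beta\Big[\frac1{(\alpha+\beta)^2}-\int_0^1\Big(\frac{t^3}{(\alpha+t\beta)^2}+\frac{t^3}{(\beta+t\alpha)^2}\Big)dt\Big]=12\,\partial_\alpha\partial_\beta\Psi,\tag{C2}$$

as differentiation of Eq. (26) confirms. Since $g_\alpha=-\partial_\alpha(K+\alpha^2)^{-1}$ and $\sum_\alpha c_\alpha=0$, integration over $\alpha$ and $\beta$ yields

$$\mathcal H_2[g]=12\sum_{\alpha,\beta}c_\alpha c_\beta\,\Psi(\alpha,\beta).\tag{C3}$$

Equation (24) follows from Eqs. (C1) and (C3) by partial fractions.

For Sec. III D we use $K\zeta/A^2=A^{-3}+A^{-2}-2\zeta$ and $K\zeta^2=3\zeta-A^{-2}-\frac12(K+\frac12)^{-2}$. These give

$$\begin{aligned}\mathcal H_1[K\zeta/A^2]&=\tfrac{183}8-12\sqrt2-36\ln2+36L,\\\mathcal H_1[K\zeta^2]&=6\sqrt2-15+42\ln2-42L,\\\mathcal H_2[\zeta]&=\tfrac{57}4\sqrt2-18+\tfrac{129}8\ln2-\tfrac{99}4L.\end{aligned}\tag{C4}$$

The constants in Eq. (30) are $h_1=\mathcal H_1[K\zeta^2]-2\mathcal H_2[\zeta]$ and $h_2=\mathcal H_2[A^{-2}]+\mathcal H_1[K\zeta/A^2]$.
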